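\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{titlesec}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\tP}{\tilde{\mathbb{P}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\overset{d}{\longrightarrow}}
\newcommand{\Poi}{\operatorname{Poisson}}

\titleformat*{\section}{\normalfont\large\bfseries}
\titleformat*{\subsection}{\normalfont\bfseries}

\title{First passage percolation on sparse random graphs\\ with arbitrary real weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

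\begin{document}

\maketitle

\noindent{\bf Abstract}
We study the lightest paths between two typical vertices of the Erd\H{o}s--R\'enyi graph $G(n,\lambda/n)$, $\lambda>1$, whose edges carry independent copies of an arbitrary non-degenerate real random variable $X$. We show that their total weights can be centred so as to converge to a non-trivial point process (along subsequences if $X$ is arithmetic) if and only if $\lambda\E[e^{-\alpha X}]=1$ for some $\alpha>0$. The limit is then a Cox process. This includes the boundary case $\E[Xe^{-\alpha X}]=0$, which lies outside the results of Daly, Schulte and Shneer and of Ma and Maillard. There, under a variance condition, the minimal total weight is $(\log n+\log\log n)/\alpha$ up to a tight error, and the hopcount divided by $\log^2n$ converges to a hitting time of a Bessel process. We also prove the Cox limit for the configuration model and for uniform graphs with given degrees. If $\lambda\E[e^{-sX}]<1$ for some $s>0$, convergence of the degree distribution and of its second moment suffices. This removes the density assumption, the non-negativity and the logarithmic moment condition from a theorem of Bhamidi, van der Hofstad and Hooghiemstra.

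\section{Introduction, notation and main results}

Hammersley and Welsh \cite{hw65} proposed to give the edges of a graph i.i.d.\ weights and to study the lightest paths between two vertices. On sparse random graphs one picture has emerged repeatedly. The total weights of the lightest paths, centred by a multiple of $\log n$, converge to a Cox process. Their numbers of edges, the hopcounts, are asymptotically Gaussian with mean and variance of order $\log n$. Bhamidi, van der Hofstad and Hooghiemstra obtained such results for the Erd\H{o}s--R\'enyi graph with exponential weights \cite{bhh11}, and for the configuration model with non-negative weights having a density \cite{bhh17}. On the Erd\H{o}s--R\'enyi graph, Daly, Schulte and Shneer \cite{dss23} treated all non-negative weights for which the edges of weight zero are subcritical. Ma and Maillard \cite{mm25} extended their theorem to a class of signed weights.

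In this paper we determine exactly which real weight distributions lead to a Cox limit on the Erd\H{o}s--R\'enyi graph (Theorem \ref{thm:main}). At the edge of this range we find a different centring and non-Gaussian hopcounts (Theorem \ref{thm:explicit}). We also treat graphs with given degrees (Theorem \ref{thm:cm}). All proofs are in Section \ref{sec:proof}.

Fix $\lambda>1$ and let $G(n,\lambda/n)$ have vertex set $[n]=\{1,\dots,n\}$. Independently of the graph, its edges receive i.i.d.\ weights with distribution $F$. A generic weight $X$ is real valued and not almost surely constant. Paths are always self-avoiding. We write $\mathcal P_1^n$ for the set of paths from $1$ to $n$, and $H(p)$ and $L(p)$ for the hopcount and the total weight of a path $p$. With $R(s)=\E[e^{-sX}]\in(0,\infty]$, the decisive condition is
\begin{equation}\label{eq:malthus}
\lambda R(\alpha)=1\quad\text{for some }\alpha>0 .
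\end{equation}
When it holds, $\alpha$ denotes the smallest solution and $\tilde X$ has distribution $\tilde F(dx)=\lambda e^{-\alpha x}F(dx)$. We have $\E[e^{s\tilde X}]=\lambda R(\alpha-s)\in(1,\lambda]$ for $s\in(0,\alpha]$. Hence $\PP(\tilde X>z)\le\lambda e^{-\alpha z}$ and $\bar\nu=\E[\tilde X]\in[0,\infty)$. The variance $\bar\sigma^2$ of $\tilde X$ may be infinite.

Under $\tP_x$ let $(S_k)_{k\ge0}$ be a random walk with step distribution $\tilde F$ started at $x$. Put $\tau_z=\inf\{k\ge0:S_k>z\}$ and $\tau^-=\inf\{k\ge 0:S_k<0\}$, and define the renewal function
$$
h(x)=\frac1{\tE_0[S_{\tau_0}]}\sum_{k\ge0}\tP_0(k<\tau_0,\ S_k\ge-x).
$$
It vanishes for $x<0$ and is positive and finite for $x\geq0$. Let
\begin{equation}\label{eq:wI}
w(x)=h(x)e^{-\alpha x}\quad\text{and}\quad\varrho_n^*=\frac1\alpha\log n+\frac1\alpha\log h\Big(\frac{\log n}\alpha\Big).
\end{equation}
Consider a Galton--Watson tree with $\Poi(\lambda)$ offspring and i.i.d.\ edge weights distributed as $X$. Let $|v|$ be the generation of a vertex $v$ and $V(v)$ the total weight of the path from the root to $v$. By Lemma \ref{lem:W} below,
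\begin{equation}\label{eq:W}
W=\lim_{r\to\infty}\sum_{|v|=r}w(V(v))
\end{equation}
almost surely exists, is finite, and is positive exactly when the tree is infinite. Throughout, $W_1,W_2,\dots$ are independent copies of $W$.

If $X$ is non-arithmetic, let $\G=\R$ and let $\mathfrak m$ be Lebesgue measure. If $X$ is arithmetic with span $M$, let $\G=M\mathbb Z$ and $\mathfrak m=M\sum_{j\in\mathbb Z}\delta_{jM}$. In both cases let $K(ds)=e^{\alpha s}\mathfrak m(ds)$, and let $\varrho_n$ be the largest element of $\G$ not exceeding $\varrho_n^*$. Limits involving $\varrho_n$ are taken along any sequence of values of $n$ for which
$$
\varrho_n-\varrho_n^*\to\vartheta .
$$
For non-arithmetic $X$ this is no restriction and $\vartheta=0$.

To normalise the hopcounts, let $T_n$ have the law of $\tau_{\varrho_n}$ under $\tP_0(\,\cdot\mid\tau_{\varrho_n}<\tau^-)$. Take any $a_n\in\R$, $b_n\to\infty$ and probability measure $\mu$ such that
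\begin{equation}\label{eq:mu}
(T_n-a_n)/b_n\dto\mu .
\end{equation}
Since $\mu$ may be degenerate, such a choice always exists, so \eqref{eq:mu} is not an assumption on $F$. We define
$$
\Psi_n=\sum_{p\in\mathcal P_1^n}\delta_{\left(\frac{H(p)-a_n}{b_n},\,L(p)-\varrho_n\right)}\quad\text{and}\quad\Lambda=e^{\alpha\vartheta}\,\mu\otimes K .
$$
As in \cite{mm25}, convergence of point processes refers to the vague topology on $[-\infty,\infty]\times[-\infty,\infty)$, which also controls the lightest path. The Cox process directed by a random measure $\Theta$ is denoted by $\Poi(\Theta)$.

\begin{theo}\label{thm:main}
Let $\lambda>1$ and let $X$ be any non-degenerate real random variable.
\begin{itemize}
\item[a)] If \eqref{eq:malthus} holds, then $\Psi_n\dto\Poi(W_1W_2\Lambda)$ as $n\to\infty$.
\item[b)] If \eqref{eq:malthus} fails, then for every $k\in\N$,
$$
\lim_{n\to\infty}\ \sup_{x\in\R}\ \PP\big(1\le|\{p\in\mathcal P_1^n:L(p)\le x\}|\le k\big)=0 .
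$$
In particular, for no centring and along no subsequence do the total weights converge to a locally finite point process on $[-\infty,\infty)$ that is non-empty with positive probability.
\end{itemize}
\end{theo}

For $\bar\sigma^2<\infty$ the normalisation is explicit. Let $L_{\min}$ be the smallest total weight of a path in $\mathcal P_1^n$, and $H_{\min}$ the smallest hopcount of a path attaining it. Both are $\infty$ if there is no path.

\begin{theo}\label{thm:explicit}
Assume \eqref{eq:malthus} and $\bar\sigma^2<\infty$.
\begin{itemize}
\item[a)] Let $\bar\nu>0$, $\gamma=1/(\alpha\bar\nu)$ and $\beta=\bar\sigma^2/(\alpha\bar\nu^3)$. Then \eqref{eq:mu} holds with $a_n=\gamma\log n$, $b_n=\sqrt{\beta\log n}$ and $\mu$ standard Gaussian. Moreover, $\varrho_n^*=\frac1\alpha\log(n/\bar\nu)+o(1)$ and $\bar\nu W=\lim_r\sum_{|v|=r}e^{-\alpha V(v)}$.
\item[b)] Let $\bar\nu=0$. Then \eqref{eq:mu} holds with $a_n=0$, $b_n=(\log n)^2/(\alpha\bar\sigma)^2$ and $\mu$ the law of the time at which a three-dimensional Bessel process started at $0$ hits $1$. Moreover,
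$$
\varrho_n^*=\frac1\alpha\log\frac{2n\log n}{\alpha\bar\sigma^2}+o(1)\quad\text{and}\quad W':=\frac{\bar\sigma^2}2W=\lim_{r\to\infty}\sum_{|v|=r}V(v)e^{-\alpha V(v)} .
$$
If $X$ is non-arithmetic and $W_1',W_2'$ are independent copies of $W'$, then for $z>0$ and $u\in\R$,
\begin{multline*}
\lim_{n\to\infty}\PP\Big(H_{\min}\le\frac{z\log^2n}{\alpha^2\bar\sigma^2},\ L_{\min}\le\frac{\log n+\log\log n}\alpha+u\Big)\\
=\mu([0,z])\Big(1-\E\Big[\exp\Big(-\frac{2W_1'W_2'e^{\alpha u}}{\bar\sigma^2}\Big)\Big]\Big).
\end{multline*}
\end{itemize}
\end{theo}

For example, Gaussian weights with mean $m$ and variance one fall under Theorem \ref{thm:explicit} a), Theorem \ref{thm:explicit} b) or Theorem \ref{thm:main} b) according as $m$ is larger than, equal to or smaller than $\sqrt{2\log\lambda}$.

We turn to graphs with given degrees $d_1,\dots,d_n$, which may depend on $n$ and have an even sum $m_n$. In the configuration model, vertex $v$ carries $d_v$ half-edges, and the half-edges are paired uniformly at random. Let $D_n$ be the degree of a uniformly chosen vertex. We assume
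\begin{equation}\label{eq:deg}
D_n\dto D,\qquad\E[D_n^2]\to\E[D^2]<\infty,\qquad\lambda:=\frac{\E[D(D-1)]}{\E[D]}>1,
\end{equation}
and write $\lambda_n=\E[D_n(D_n-1)]/\E[D_n]$ and $D_\infty=D$. In the tree that defines $W$, the root now has $D$ children. Every other vertex $v$ has $d_v-1$ children, where $\PP(d_v=k)=k\PP(D=k)/\E[D]$. We distinguish two overlapping cases.

\emph{Case I.} Condition \eqref{eq:malthus} holds, $\sup_n\E[D_n^3]<\infty$ and $\lambda_n=\lambda+o(\log^{-4}n)$. Here $w$, $\varrho_n^*$, $a_n$, $b_n$ and $\mu$ are as in \eqref{eq:wI} and \eqref{eq:mu}.

\emph{Case II.} We have $\lambda R(s)<1$ for some $s>0$, and the degrees only satisfy \eqref{eq:deg}. Then \eqref{eq:malthus} holds, $\bar\nu>0$ and $\bar\sigma^2<\infty$. Fix a sufficiently large constant $s_0\geq1$. For $s\ge1$ and large $n\le\infty$ let
$$
\lambda_n(s)=\E[D_n(D_n-1);\,D_n\le s_0s]/\E[D_n],
$$
and let $\alpha_n(s)$ be the smallest positive solution $\theta$ of $\lambda_n(s)R(\theta)=1$. Let $c_n:[0,\infty)\to[1,\infty)$ be the inverse of $y\mapsto\int_1^y\frac{ds}{s\alpha_n(s)}$, and let $\nu(\theta)=-R'(\theta)/R(\theta)$. In this case $\mu$ is standard Gaussian, $b_n=\sqrt{\beta\log n}$, and
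$$
w(x)=\frac{\one\{x\ge0\}}{\sqrt{\bar\nu}\,c_\infty(x^+)},\qquad\varrho_n^*=2\int_1^{\sqrt n}\frac{ds}{s\,\alpha_n(s)},\qquad a_n=2\int_1^{\sqrt n}\frac{ds}{s\,\alpha_n(s)\,\nu(\alpha_n(s))}.
$$

\begin{theo}\label{thm:cm}
Assume \eqref{eq:deg} and either Case I or Case II. Consider the configuration model, or a uniformly chosen simple graph with the same degrees. Form $\Psi_n$ from the paths between two uniformly chosen distinct vertices, and let $W$ be given by \eqref{eq:W}. Then
$$
\Psi_n\dto\Poi\Big(\frac\lambda{\E[D]}W_1W_2\Lambda\Big)\quad\text{as}\quad n\to\infty .
$$
\end{theo}

Let us compare these theorems with earlier work. For $X\ge0$, condition \eqref{eq:malthus} is equivalent to the assumption $\lambda\PP(X=0)<1$ of \cite{dss23}. Theorems \ref{thm:main} a) and \ref{thm:explicit} a) then give \cite[Theorem 1.1]{dss23}. It is asked in \cite{dss23} what happens when $\lambda\PP(X=0)\ge1$, and Theorem \ref{thm:main} b) shows that the point process limit is already lost at equality. The closest result to ours is \cite[Theorem 1.1]{mm25}, which allows signed weights provided that $\bar\nu>0$ and that $R$ is finite beyond $\alpha$. Theorem \ref{thm:main} drops both conditions and shows that the remaining one is necessary.

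The question whether the results of \cite{bhh17} hold for general weights under unchanged moment assumptions on the degrees is also raised in \cite{dss23}, and an extension to the configuration model is anticipated in \cite{mm25}. Case II of Theorem \ref{thm:cm} gives a positive answer under weaker moment assumptions, since \cite{bhh17} requires uniform integrability of $D_n^2\log^+D_n$. Under that condition our centrings are within a bounded distance of those in \cite{bhh17}. Indeed, $1/\alpha_n(s)-1/\alpha_n(\infty)$ is of order $\lambda_n-\lambda_n(s)$, so $\varrho_n^*-\log(n)/\alpha_n(\infty)$ is of order $\E[D_n^2\log^+(D_n/s_0)]$, and the same upper bound applies to $a_n$. If $\E[D^2\log^+D]=\infty$, this difference diverges, so the centring $\log(n)/\alpha_n(\infty)$ of \cite{bhh17} has to be changed. Theorem \ref{thm:cm} also applies, conditionally on the degrees, to the rank-one generalised random graph, which is uniform given its degrees (see \cite[Chapters 6 and 7]{hof17}).

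From \cite{mm25}, which in turn builds on \cite{kss20}, we take the plan of revealing the neighbourhoods of the two vertices in the graph metric and applying a Poisson approximation to the paths joining them. Martingales built from the renewal function, including their link with the derivative martingale limit $W'$, are due to Biggins and Kyprianou \cite{bk04}. The function $c_\infty$ is a norming of Seneta--Heyde type; compare \cite{bk97}. The main new ingredient is a bound of product form for the expected number of paths between two half-edges, which controls all patterns in which two paths can overlap at once.

Some questions remain. When \eqref{eq:malthus} fails, we do not determine the asymptotics of $L_{\min}$ and $H_{\min}$; for $X\geq0$ with $\lambda\PP(X=0)=1$, tightness of $L_{\min}$ on the configuration model is characterised in \cite{bdh24}. We also do not treat the general inhomogeneous kernels of \cite{kk15}.

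\section{Proofs of Theorems \ref{thm:main}, \ref{thm:explicit} and \ref{thm:cm}}\label{sec:proof}

We first prove Theorem \ref{thm:cm} for the configuration model. Section \ref{sec:key} states the first moment estimates that we need. They are proved for Case I in Section \ref{sec:caseI} and for Case II in Section \ref{sec:caseII}. Section \ref{sec:trunc} shows that the truncations in these estimates are harmless and constructs $W$. The Poisson approximation is carried out in Section \ref{sec:poisson}. In Section \ref{sec:completion} we deduce Theorem \ref{thm:cm}, and from it Theorems \ref{thm:main} a) and \ref{thm:explicit}. The proof of Theorem \ref{thm:main} b) in Section \ref{sec:converse} is independent of the rest.

\subsection{Itineraries and the key estimates}\label{sec:key}

Fix $u\in\G$ with $u>0$, and put $t=\varrho_n+u$ and $\ell_n=\lceil\log^4n\rceil$. Note that $t\sim\log(n)/\alpha$. We always take $n$ large. Constants $C$ may change from line to line and may depend on $F$, on the degree sequences and on $u$. For any $k\le\ell_n$ disjoint pairs of unpaired half-edges,
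\begin{equation}\label{eq:pair}
\PP(\text{all $k$ pairs are edges})=(1+o(1))\,m_n^{-k}
\end{equation}
uniformly, also after conditioning on at most $2\ell_n$ other edges.

In Case I let $\kappa_n\equiv\infty$ and $w_n=w$. In Case II let $\kappa_n=s_0c_n$ and
$$
\theta_n(x)=\alpha_n\big(c_n((x\wedge(t-x))^+)\big),\qquad w_n(x)=\bar\nu^{-1/2}\exp\Big(-\int_0^x\theta_n\Big),
$$
so that $w_n=\bar\nu^{-1/2}/c_n$ on $[0,t/2]$. In both cases $w_n\to w$ and $\kappa_n\to\kappa_\infty$ pointwise on $[0,\infty)$. We write $\hat\kappa(z)=\kappa_n(z\wedge(t-z))$ for $z\in[0,t]$.

An \emph{itinerary} consists of a length $\ell\ge1$, vertices $v_1,\dots,v_{\ell-1}$ and heights $S_0,\dots,S_\ell\in\R$. A path \emph{started at height} $x$ has the itinerary given by its hopcount, its inner vertices, and the partial sums of its weights shifted by $x$. An itinerary is \emph{admissible} if $\ell\le\ell_n$, all $S_k$ lie in $[0,t]$, and $d_{v_k}\le\hat\kappa(S_k)$ for $0<k<\ell$. We define a measure $\Q_x$ on itineraries by
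$$
\Q_x[g]=\frac1{m_n}\sum_{\ell\ge1}\ \sum_{v_1,\dots,v_{\ell-1}\in[n]}\ \prod_{k=1}^{\ell-1}\frac{d_{v_k}(d_{v_k}-1)}{m_n}\ \E[g;\ \text{admissible}],
$$
where on the right $S_k=x+X_1+\dots+X_k$ for independent copies $X_i$ of $X$. Apart from allowing repeated vertices, $\Q_x$ is asymptotically the mean measure of admissible paths between two given half-edges. Let $I_y=\{|S_\ell+y-\varrho_n|\le u\}$. We write $g_n(x,y)\rightsquigarrow c$ if
$$
\lim_{x,y\to\infty,\ x,y\in\G}\ \limsup_{n\to\infty}|g_n(x,y)-c|=0 .
$$

\begin{prop}\label{prop:key}
There are measurable functions $\Gamma=\Gamma_n:\N\times\R\to[0,\infty)$ with the following properties.
\begin{itemize}
\item[a)] For $x,y\in[0,t]$, $d\in\N$ and $s\in\R$,
\begin{align*}
\Q_x(S_\ell+y\le t+2u)&\le Cw_n(x)w_n(y),\\
\Q_x\big[w_n(S_\ell+s);\ S_\ell+s\in[0,t],\ d\le\hat\kappa(S_\ell)\big]&\le w_n(x)\Gamma(d,s).
\end{align*}
\item[b)] As $n\to\infty$, $\Gamma(d,s)\to0$ for fixed $d$ and $s$, and $\sum_{v:d_v\ge1}d_v^4\,\Gamma(d_v,0)^2\to0$.
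\item[c)] For every $\delta>0$ we have $\Q_x(I_y,\ \Delta>\delta)/(w(x)w(y))\rightsquigarrow0$, where
$$
\Delta=\sum_{0<k<\ell}d_{v_k}\big(w_n(S_k)+w_n(t-S_k)\big)+\sum_{0<i,j<\ell}d_{v_i}d_{v_j}\Gamma(d_{v_i},S_{i\vee j}-S_{i\wedge j}).
$$
\item[d)] If $f$ is continuous on $[-\infty,\infty]\times\R$ and $f(z,s)=0$ for $|s|\ge u$, then
$$
\frac1{w(x)w(y)}\Q_x\Big[f\Big(\frac{\ell-a_n}{b_n},S_\ell+y-\varrho_n\Big)\Big]\rightsquigarrow\frac1{\lambda\E[D]}\int f\,d\Lambda .
$$
\end{itemize}
\end{prop}

By a) and uniform approximation, it suffices to prove d) for products $f(z,s)=\phi(z)g(s)$ with $\phi,g\ge0$. We then write $\phi_n(k)=\phi((k-a_n)/b_n)$ and $\tilde g(s)=g(s)e^{\alpha s}$. Since $b_n\to\infty$, we have $\sup_i|\phi_n(i+k)-\phi_n(i)|\to0$ for fixed $k$.

We also need estimates without the upper level $t$. For $n\le\infty$ and functions $g$ on $[0,\infty)$ let
$$
\mathsf A_ng(x)=\frac{\E[D_n(D_n-1);\,D_n\le\kappa_n(x)]}{\E[D_n]}\ \E[g(x+X);\,x+X\ge0].
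$$

\begin{lemma}\label{lem:onesided}
\begin{itemize}
\item[a)] There is a function $w^*$ with $\mathsf A_\infty w^*=w^*$ and $0\le w^*\le Cw$. As $x\to\infty$, $w^*(x)/w(x)\to1$ and $w(x+z)/w(x)\to e^{-\alpha z}$ locally uniformly in $z$.
\item[b)] For $x,j\ge0$, the sum $\sum_{k\ge0}\mathsf A_n^k\one_{[j,j+1]}(x)$ is at most $Cw(x)e^{\alpha j}$ in Case I with $n=\infty$, and at most $Cc_n(j)/c_n(x)$ in Case II for all large $n\le\infty$.
\end{itemize}
\end{lemma}

Finally, every random walk with non-degenerate steps satisfies the concentration inequality $\sup_z\PP(S_k\in[z,z+1])\le C/\sqrt k$ (see \cite[Chapter 2]{p95}). Applied to blocks of order $z^2$ steps, it gives a $c>0$ such that, for every interval $J$ of length $z\ge1$,
\begin{equation}\label{eq:strip}
\PP(S_0,\dots,S_k\in J)\le2e^{-ck/z^2}.
\end{equation}

\subsection{Renewal estimates in Case I}\label{sec:caseI}

Let $U$ be the measure with distribution function $h$. By time reversal (see \cite[Sections XII.1 and XII.2]{f71}), $U/h(0)$ is the renewal measure of the absolute values of the strict descending ladder heights. Here $\tE_0[S_{\tau_0}]$ is finite because $\tilde X$ has an exponential right tail. For $s\ge0$ it follows that
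\begin{equation}\label{eq:U}
U([z,z+s])\le h(s)\le C(1+s),\qquad U([z-s,z+s])=o(h(z))\quad\text{as }z\to\infty .
\end{equation}
The last claim is clear if $h$ is bounded and follows from the first otherwise. In particular, $h$ is subadditive and $h(t)\sim h(\log(n)/\alpha)$, so that
\begin{equation}\label{eq:scaleI}
e^{\alpha\varrho_n}\sim e^{\alpha\vartheta}\,n\,h(t).
\end{equation}
Since the walk does not drift to $-\infty$, we have $h(x)=\tE_x[h(S_1)]$ for $x\ge0$ (see \cite{bd94}). Optional stopping yields
\begin{equation}\label{eq:stop}
h(x)=\tE_x[h(S_{\tau_z});\,\tau_z<\tau^-]\ge h(z)\,\tP_x(\tau_z<\tau^-).
\end{equation}
Let $G_z(x,b)$ be the $\tP_x$-expected number of $k\in[0,\tau^-\wedge\tau_z)$ with $S_k\in[b,b+1]$.

\begin{lemma}\label{lem:green}
For $z\ge1$, $x,b\in[0,z]$ and $s\ge0$,
\begin{align}
G_z(x,b)&\le C\,U([x-b-1,\ x\wedge(z-b)]),\label{eq:G1}\\
G_z(x,b)&\le C\,h(x)h(z-b)/h(z),\label{eq:G2}\\
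\tP_x(\tau_z<\tau^-,\ S_{\tau_z}>z+s)&\le Ce^{-\alpha s}h(x)/h(z).\label{eq:over}
\end{align}
Moreover, $h(z)\tP_x(\tau_z<\tau^-)\to h(x)$ as $z\to\infty$ for fixed $x$.
\end{lemma}

\begin{proof}
The renewal measures of the strict and of the weak ascending ladder heights are bounded on unit intervals. The second of them is the occupation measure, under $\tP_0$, of the walk before $\tau^-$. Split a trajectory counted by $G_z(x,b)$ at the first time of its minimum. The distance of the minimum from $x$ lies in $[x-b-1,x]$, which gives the bound $CU([x-b-1,x])$. Now split it at the first time of its maximum instead. The distance of the endpoint from the maximum lies in $[x-b-1,z-b]$, and each value of this distance confines the maximum to a unit interval. This gives the bound $CU([x-b-1,z-b])$, even without killing at $\tau^-$, and proves \eqref{eq:G1}.

If $b\le z/2$, then $h(z)\le2h(z-b)$, and \eqref{eq:G2} follows from \eqref{eq:G1}. If $b>z/2$, apply the Markov property at $\tau_{z/2}$ together with \eqref{eq:stop} and \eqref{eq:G1}. Summing over the position before the jump at $\tau_z$, we obtain \eqref{eq:over} from \eqref{eq:G2} and the tail bound for $\tilde X$. Finally, by \eqref{eq:stop}, \eqref{eq:over} and \eqref{eq:U},
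$$
0\le h(x)-h(z)\tP_x(\tau_z<\tau^-)\le C\frac{h(x)}{h(z)}\sum_{j\ge0}e^{-\alpha j}U([z,z+j+1])\to0 .
$$
This proves the last claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:onesided} and Proposition \ref{prop:key} in Case I]
We have $\mathsf A_\infty^kg(x)=\tE_x[e^{\alpha(S_k-x)}g(S_k);k<\tau^-]$. So Lemma \ref{lem:onesided} holds with $w^*=w$, by \eqref{eq:U} and by \eqref{eq:G1} with $z\to\infty$.

Since $(\lambda_n/\lambda)^{\ell_n}\to1$, the same change of measure gives, uniformly in $g\ge0$,
\begin{equation}\label{eq:tiltI}
\Q_x[g]=\frac{1+o(1)}{\lambda m_n}\ \tE_x\sum_{1\le\ell\le\ell_n,\ \ell<\tau^-\wedge\tau_t}e^{\alpha(S_\ell-x)}g .
\end{equation}
Here the $v_k$ are i.i.d., independent of the walk, and equal to $v$ with probability proportional to $d_v(d_v-1)$. The mean of $d_{v_k}$ is bounded because $\E[D_n^3]$ is.

\emph{Parts a) and b).} By \eqref{eq:scaleI} and \eqref{eq:G2},
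\begin{equation}\label{eq:product}
\Q_x(S_\ell\in[b,b+1])\le Cw_n(x)w_n(t-b)\quad\text{for }x,b\in[0,t].
\end{equation}
Summing over $b$ and using $w(y+z)\le C(1+z^+)e^{-\alpha z}w(y)$ gives the first inequality in a). The left-hand side of the second vanishes if $t+s<0$, and otherwise is at most $Cw(x)(1+t+s)^3e^{-\alpha(t+s)}$. We can therefore take $\Gamma(d,s)=Ce^{-3\alpha(t+s)/4}$. Part b) holds because $\sum_vd_v^4\le Cn^{4/3}$ and $\Gamma(d,0)^2\le Cn^{-3/2}$.

\emph{Part c).} Let $\Sigma=\sum_kd_{v_k}e^{-3\alpha S_k/4}$ and $\Sigma'=\sum_kd_{v_k}e^{-3\alpha(t-S_k)/4}$. Then $\Delta\le C(\Sigma+\Sigma'+\Sigma\Sigma')$, so by Markov's inequality it suffices to bound $\Q_x[\Sigma+\Sigma';I_y]$. Apply the Markov property at time $k$ in \eqref{eq:tiltI}. For $\Sigma$, use \eqref{eq:G1} before time $k$ and \eqref{eq:G2} afterwards. For $\Sigma'$, use them in the opposite order. This yields
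$$
\frac{\Q_x[\Sigma+\Sigma';I_y]}{w(x)w(y)}\le C\sum_{j\ge0}(1+j)e^{-3\alpha j/4}\Big(\frac{U([x-j-1,x])}{h(x)}+\frac{U([y-j-2,y+2u])}{h(y)}\Big),
$$
which tends to zero as $x,y\to\infty$ by \eqref{eq:U} and dominated convergence.

\emph{Part d).} We first claim that, for fixed $x\geq0$ and levels $z_n=\varrho_n+O(1)$,
\begin{equation}\label{eq:time}
h(t)\,\tE_x[\phi_n(\tau_{z_n});\,\tau_{z_n}<\tau^-]\to h(x)\int\phi\,d\mu .
\end{equation}
Let $x=0$. The events $\{\tau_{z_n}<\tau^-\}$ and $\{\tau_{\varrho_n}<\tau^-\}$ are nested, and both have probability $(1+o(1))h(0)/h(t)$. Given the larger one, $|\tau_{z_n}-\tau_{\varrho_n}|$ is tight by the Markov property. Thus \eqref{eq:time} follows from \eqref{eq:mu}. For general $x$, split the walk at the first time $j$ at which it attains its minimum on $[0,\tau_{z_n}]$. The left-hand side of \eqref{eq:time} becomes
$$
\tE_x\sum_{j<\tau^-\wedge\tau_{z_n}}\one\{S_j<S_i\text{ for all }i<j\}\ h(t)\,\tE_0[\phi_n(j+\tau_z);\,\tau_z<\tau^-]\Big|_{z=z_n-S_j}.
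$$
The expected number of $j<\tau^-$ satisfying the indicator is $h(x)/h(0)$. So the case $x=0$ and dominated convergence give \eqref{eq:time}.

By \eqref{eq:strip}, the restriction $\ell\le\ell_n$ in \eqref{eq:tiltI} is negligible. In view of \eqref{eq:U} and \eqref{eq:scaleI}, it remains to show for fixed $x,y\in\G\cap[0,\infty)$ that
\begin{equation}\label{eq:dI}
h(t)\,\tE_x\sum_{\ell<\tau^-\wedge\tau_t}\phi_n(\ell)\tilde g(S_\ell+y-\varrho_n)\to h(x)\int\phi\,d\mu\int g(s)h(y+u-s)K(ds).
\end{equation}
Let $B>y+2u$ and $\tau=\tau_{t-B}$. Only times $\ell\ge\tau$ contribute. By \eqref{eq:G1} and \eqref{eq:over}, the event $\{S_\tau>t-B/2\}$ contributes at most $Ch(x)h(y)e^{-\alpha B/2}$. Given the past at $\tau<\tau^-$ and $S_\tau=z\in(t-B,t-B/2]$, the expectation of the sum is
$$
\phi_n(\tau)\,\tE_z\sum_{k<\tau_t}\tilde g(S_k+y-\varrho_n)+o(1)
$$
uniformly. This follows by dominated convergence, since a walk started at $0$ visits $[-y-2u,B]$ an integrable number of times before $\tau_B$. We split the last expectation at the first time of the maximum of $S_0,\dots,S_k$. With $U^+$ the renewal measure of the strict ascending ladder heights, it equals
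$$
\tE_0[S_{\tau_0}]\int\psi(t-z-a)\,U^+(da),\qquad\text{where }\psi(a)=\one\{a\ge0\}\int\tilde g(y+u-a-b)\,U(db).
$$
The function $\psi$ is continuous on $[0,\infty)$ with compact support, and the ladder heights generate the same closed group $\G$ as $X$. By the key renewal theorem, the expression converges as $t-z\to\infty$ to $\int\psi\,d\mathfrak m=\int g(s)h(y+u-s)K(ds)$. Now \eqref{eq:dI} follows from \eqref{eq:time} by letting first $n$ and then $B$ tend to infinity.
\end{proof}

\subsection{Renewal estimates in Case II}\label{sec:caseII}

The bound on the degrees now depends on the height, so we use an exponential tilt whose parameter varies slowly with the height. Fix $\eta\in(0,\alpha/4)$ with $\lambda R(\alpha+\eta)<1$ and $R(\alpha+4\eta)<\infty$. Then $\E[e^{-\eta\tilde X}]<1$ and $\E[e^{4\eta|\tilde X|}]<\infty$. Let $\eps\in(0,\eta)$ be small, and let $\theta:\R\to[\alpha-\eps,\alpha+\eps]$ have total variation at most $4\eps$. Under $\PP_x^\theta$, let $(S_k)$ be the Markov chain started at $x$ whose step from a point $z$ has distribution
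\begin{equation}\label{eq:Fz}
F_z(ds)=\frac{\exp(-\int_z^{z+s}\theta)}{\pi(z)R(\theta(z))}F(ds),
\end{equation}
where $\pi(z)$ is the normalising constant. Put $\Pi_k=\prod_{i<k}\pi(S_i)$ and $Y=\sum_{k\ge0}|\log\pi(S_k)|$. Let $N_j$ be the number of visits to $[j,j+1]$, and let
$$
\omega(z)=\E\Big[e^{3\eta|\tilde X|}\sup_{|s|\le|\tilde X|}|\theta(z+s)-\theta(z)|\Big],\qquad\omega_j=\sup_{[j,j+1]}\omega .
$$

\begin{lemma}\label{lem:chain}
There are $C<\infty$ and $q<1$ such that, for all small $\eps$, all $\theta$ as above and all $x,z,j$,
\begin{gather}
F_z(ds)\le2e^{\eps|s|}\tilde F(ds),\qquad\int e^{-\eta s+\eps|s|}F_z(ds)\le q,\label{eq:drift}\\
|\log\pi(z)|+\Big|\int s\,F_z(ds)-\nu(\theta(z))\Big|\le C\omega(z),\qquad\sum_{j\in\mathbb Z}\omega_j\le C\eps,\label{eq:omega}\\
\E_x^\theta[N_j]\le Ce^{-\eta(x-j)^+},\qquad\E_x^\theta[N_j^4]\le C,\qquad\E_x^\theta[e^{4Y}]\le2 .\label{eq:moments}
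\end{gather}
\end{lemma}

\begin{proof}
The density of $F_z$ with respect to $\tilde F$ is at most $e^{\eps|s|}/\E[e^{-\eps|\tilde X|}]$, which gives \eqref{eq:drift}. The first bound in \eqref{eq:omega} follows from
$$
\big|e^{-\int_z^{z+s}\theta}-e^{-\theta(z)s}\big|\le|s|\,e^{-\alpha s+\eps|s|}\sup_{|s'|\le|s|}|\theta(z+s')-\theta(z)| .
$$
The second holds because each point lies in at most $2|s|+2$ of the intervals $[j-|s|,j+1+|s|]$.

By \eqref{eq:drift}, $\PP_x^\theta(S_k\le z)\le q^ke^{-\eta(x-z)}$. Together with the Markov property at the first visit to $[j,j+1]$, this bounds $\E_x^\theta[N_j]$. Hence $\sup_x\E_x^\theta[Y]\le C\eps\le1/8$. As in Khas'minskii's lemma, the Markov property gives, for $g\ge0$ and $m\in\N$,
$$
\E_x^\theta\Big[\Big(\sum_kg(S_k)\Big)^m\Big]\le m!\,\Big(\sup_z\E_z^\theta\sum_kg(S_k)\Big)^m .
$$
The choices $g=\one_{[j,j+1]}$ and $g=|\log\pi|$ complete the proof.
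\end{proof}

We fix such an $\eps$, small enough that $\nu>0$ on $[\alpha-\eps,\alpha+\eps]$. The function $\alpha_n(s)$ is non-decreasing in $s$. Since $D_n^2$ is uniformly integrable, $\alpha_n(s)\to\alpha$ as $n,s\to\infty$ jointly. The requirement on $s_0$ is that $|\alpha_n(s)-\alpha|\le\eps$ for all $s\ge1$ and all large $n\le\infty$.

\begin{proof}[Proof of Lemma \ref{lem:onesided} in Case II]
Take $\theta(z)=\alpha_n(c_n(z^+))$. For $z\ge0$ we have $1/R(\theta(z))=\lambda_n(c_n(z))$ and $\exp(\int_0^z\theta)=c_n(z)$. So \eqref{eq:Fz} gives
$$
\mathsf A_n^kg(x)=c_n(x)^{-1}\,\E_x^\theta[\Pi_k\,c_n(S_k)g(S_k);\,k<\tau^-].
$$
Part b) follows from $\E_x^\theta[e^YN_j]\le C$. For $n=\infty$, the function $w^*(x)=w(x)\E_x^\theta[\Pi_\infty;\tau^-=\infty]$ is invariant by the Markov property, and $w^*\le2w$. As $x\to\infty$, we have $\PP_x^\theta(\tau^-<\infty)\to0$ and $\E_x^\theta[Y]\le C\sum_j\omega_je^{-\eta(x-j)^+}\to0$. With \eqref{eq:moments} this gives $w^*/w\to1$. The last claim in a) holds because $\theta(z)\to\alpha$ as $z\to\infty$.
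\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} in Case II]
Take $\theta=\theta_n$, which is monotone on each side of $t/2$. By symmetry and $c_n(\varrho_n^*/2)=\sqrt n$,
$$
w_n(z)w_n(t-z)=\frac1{\bar\nu\,c_n(t/2)^2}\sim\frac{e^{-\alpha(u+\vartheta)}}{\bar\nu n}.
$$
Therefore \eqref{eq:Fz} gives
\begin{equation}\label{eq:tiltII}
\Q_x[g]=C_n(x)\,w_n(x)\ \E_x^\theta\sum_{1\le\ell\le\ell_n,\ \ell<\tau^-\wedge\tau_t}\Pi_\ell\,w_n(t-S_\ell)\,g,
\end{equation}
where $C_n(x)=R(\theta(x))\bar\nu c_n(t/2)^2/m_n$ is bounded and $C_n(x)\rightsquigarrow\bar\nu e^{\alpha(u+\vartheta)}/(\lambda\E[D])$. Given the chain, the vertices $v_k$ with $k<\tau^-\wedge\tau_t$ are independent, and $v_k=v$ with probability proportional to $d_v(d_v-1)\one\{d_v\le\hat\kappa(S_k)\}$. Sums involving $v_k$ are restricted to these $k$. With $\chi_v=d_v/\sqrt n$, this probability is at most $C\chi_v^2\one\{d_v\le\hat\kappa(S_k)\}$. By \eqref{eq:deg}, $\sum_v\chi_v^2\le C$ and $\max_v\chi_v\to0$.

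\emph{Parts a) and b).} By \eqref{eq:moments}, the bound \eqref{eq:product} holds again, and summing it gives the first inequality in a). Next, $w_n(t-b)w_n(b+s)\le Cn^{-1}e^{-\alpha s+\eps|s|}$ and $\hat\kappa(z)\le C\sqrt n\,e^{-\alpha|z-t/2|/2}$. So the set $\{z:\hat\kappa(z)\ge d\}$ meets at most $C\log(2+\sqrt n/d)$ of the intervals $[j,j+1]$, and it is empty if $d>C\sqrt n$. We can thus take
$$
\Gamma(d,s)=Cn^{-1}(\sqrt n/d)^{1/2}e^{-\alpha s+\eps|s|}.
$$
The sum in b) is then $C\sum_v\chi_v^3$, which tends to zero.

\emph{Part c).} If $g$ is bounded and vanishes outside $I_y$, the sum in \eqref{eq:tiltII} is at most $Cw_n(y)e^YN$, where $N$ counts the visits to $[t-y-2u,t-y]$. By \eqref{eq:moments}, $e^YN$ is bounded in $L^2$. In c) and d) we may therefore discard events whose probability $\rightsquigarrow0$. Only times up to the last visit $\hat\tau$ to $(-\infty,t-y]$ matter. By \eqref{eq:drift}, \eqref{eq:moments} and the Markov property,
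\begin{equation}\label{eq:visits}
\E_x^\theta\big[|\{k\le\hat\tau:S_k\in[j,j+1]\}|\big]\le Ce^{-\eta(x-j)^+-\eta(y-(t-j))^+}.
\end{equation}
Since $\hat\kappa w_n\le C$ and $w_n(j+1)\le e^{-3\alpha/4}w_n(j)$, we get
\begin{align*}
\E_x^\theta\sum_{k\le\hat\tau}d_{v_k}w_n(S_k)&\le C\sum_v\chi_v^2\sum_{0\le j\le t}e^{-\eta(x-j)^+}d_vw_n(j)\one\{d_vw_n(j)\le C\}\\
&\le C\,\E\big[D_n^2\min\{1,D_ne^{-\eta x}\}\big]\rightsquigarrow0 .
\end{align*}
The sum with $w_n(t-S_k)$ satisfies the same bound with $y$ in place of $x$. The double sum in $\Delta$ is at most $C\sum_{i\le j}\chi_{v_i}^{1/2}e^{-\alpha(S_j-S_i)+\eps|S_j-S_i|}$. By subadditivity of $z\mapsto z^{\eta/\alpha}$ and \eqref{eq:drift}, the moment of order $\eta/\alpha$ of this expression is at most
$$
C\,\E_x^\theta\sum_i\chi_{v_i}^{\eta/(2\alpha)}\le C\sum_{v:d_v\geq1}\chi_v^{2+\eta/(2\alpha)}\log(2+1/\chi_v)\to0 .
$$
This proves c).

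\emph{Part d).} By \eqref{eq:drift} and \eqref{eq:visits}, we may assume that $\hat\tau\le\ell_n$ and that the chain stays in $[0,t]$ up to time $\hat\tau$. The variation of $\theta_n$ on $[B,t-B]$ tends to zero as first $n$ and then $B$ tend to infinity. So \eqref{eq:visits} gives $\E_x^\theta\sum_{k\le\hat\tau}\omega(S_k)\rightsquigarrow0$, and we may replace $\Pi_\ell$ by one. Also, $w_n(y+u-s)/w(y)\rightsquigarrow e^{\alpha(s-u)}$ uniformly for $|s|\le u$. It remains to show that
\begin{equation}\label{eq:dII}
\E_x^\theta\sum_{\ell\geq1}\phi_n(\ell)\tilde g(S_\ell+y-\varrho_n)\rightsquigarrow\frac1{\bar\nu}\int\phi\,d\mu\int g\,dK .
\end{equation}

Let $B>2u$ and $\tau=\tau_{t-y-B}$. Only times $\ell\ge\tau$ contribute. By \eqref{eq:drift} and \eqref{eq:moments}, the overshoot at $\tau$ exceeds $B/2$ with probability at most $Ce^{-\eta B/2}$, and the times $\ell>\tau+k$ contribute at most $Ce^{\eta B}q^k$. Fix $k$ and suppose that the overshoot is at most $B/2$. Then the total variation distance between $\tilde F^{\otimes k}$ and the conditional law of the $k$ steps after $\tau$ $\rightsquigarrow0$, uniformly in the past. During these steps $\phi_n(\ell)=\phi_n(\tau)+o(1)$. The renewal theorem on the line \cite[Section XI.9]{f71} gives $\tE_z\sum_i\tilde g(S_i)\to\bar\nu^{-1}\int g\,dK$ as $z\to-\infty$ in $\G$. Letting $k$ and then $B$ tend to infinity, we see that \eqref{eq:dII} follows once we know that $(\tau-a_n)/b_n\dto\mu$ for fixed $x$, $y$ and $B$.

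To prove this, let $\psi(z)=\int_0^zds/\nu(\theta(s))$. A change of variables gives $\psi(t)=a_n+O(1)\sim t/\bar\nu$. By \eqref{eq:drift} and \eqref{eq:omega}, $|\E_z^\theta[\psi(S_1)]-\psi(z)-1|\le C\omega(z)$, and $\sum_k\omega(S_k)$ has bounded mean. If $(\mathcal M_k)$ is the martingale part of $(\psi(S_k)-\psi(x))$, it follows that $\tau-a_n+\mathcal M_\tau$ is tight. The increments of $\mathcal M$ have bounded conditional fourth moments, and $\E_x^\theta[\tau]\le Ct$. Hence $\tau/t\to1/\bar\nu$ in probability. The conditional variance of an increment is $\bar\sigma^2/\bar\nu^2+o(1)$ when $S_k\in[\sqrt t,t-\sqrt t]$, and the expected number of other times $k<\tau$ is $O(\sqrt t)$. As $b_n^2\sim t\bar\sigma^2/\bar\nu^3$, the sum of these conditional variances divided by $b_n^2$ tends to one in probability. The martingale central limit theorem \cite[Corollary 3.1]{hh80} shows that $\mathcal M_\tau/b_n$ is asymptotically standard Gaussian.
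\end{proof}

\subsection{Truncation and the random variable $W$}\label{sec:trunc}

Let $o_1,\dots,o_4$ be independent uniformly chosen vertices. For fixed $r$, the neighbourhoods revealed by pairing all half-edges at distance less than $r$ from them are disjoint trees with high probability. Together with their weights and degrees, they converge in total variation to the first $r$ generations of four independent copies of the tree defining $W$ (see \cite[Chapter 4]{hof24}).

Given $x_0\ge0$, start the paths from $o_1$ at height $x_0$. Call such a path \emph{$x_0$-bad} if it reaches a vertex $v\ne o_1$ at a height $z$ with $z<0$ or $d_v>\kappa_n(z)$.

\begin{lemma}\label{lem:trunc}
With high probability, every path in the graph of total weight at most $t$ has fewer than $\ell_n$ edges. Moreover,
$$
\lim_{x_0\to\infty}\limsup_{n\to\infty}\PP(\text{some path from $o_1$ with at most $\ell_n$ edges is $x_0$-bad})=0 .
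$$
\end{lemma}

\begin{proof}
Let $\alpha'=\alpha$ in Case I and $\alpha'=\alpha+\eta$ in Case II. Then $(\lambda_nR(\alpha'))^\ell\le2$ for $\ell\le\ell_n$. Let $(S_k')$ be the random walk from $0$ with step distribution $e^{-\alpha's}F(ds)/R(\alpha')$. By \eqref{eq:pair}, the expected number of paths from $o_1$ with $\ell\le\ell_n$ edges whose sequence of partial sums lies in a set $A$ is at most $C\E[e^{\alpha'S_\ell'};(S_k')_{k\le\ell}\in A]$. We sum this over the first passage time below $-x$. Thus, with probability at least $1-Ce^{-\alpha x}$, no such path has weight less than $-x$.

Take $x=2t$ and sum over the $n$ starting vertices. With high probability, all paths with at most $\ell_n$ edges have weight at least $-2t$. On this event, a path with $\ell_n$ edges and weight at most $3t$ has all partial sums in $[-2t,5t]$. By \eqref{eq:strip}, the expected number of paths with these properties is at most $Cn\exp(3\alpha't-c'\log^2n)$ for some $c'>0$, which tends to zero. Cutting a longer path into blocks of $\ell_n$ edges and a remainder proves the first claim.

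For the second claim it remains to treat the degree bound in Case II. Let $g(z)=\E[D_n;D_n>\kappa_n(z)]$. Consider paths with non-negative heights whose last vertex is the first to violate the bound. By Lemma \ref{lem:onesided} b) and the geometric growth of $c_n$, their expected number is at most
$$
C\sum_k\mathsf A_n^kg(x_0)\le\frac C{c_n(x_0)}\E\Big[D_n\sum_{j\ge0}c_n(j)\one\{c_n(j)<D_n\}\Big]\le\frac{C\,\E[D_n^2]}{c_n(x_0)}.
$$
This is at most $Ce^{-\alpha x_0/2}$.
\end{proof}

\begin{lemma}\label{lem:W}
Almost surely, $\min_{|v|=r}V(v)\to\infty$, the limit \eqref{eq:W} exists and is finite, and $W>0$ if and only if the tree is infinite. For every $x_0$,
$$
\sum_{|v|=r}(d_v-1)\,w(x_0+V(v))\to\lambda e^{-\alpha x_0}W\quad\text{in probability as }r\to\infty .
$$
\end{lemma}

\begin{proof}
First let the root reproduce like the other vertices. Call $v$ \emph{alive} if $x_0+V\ge0$ at $v$ and at its ancestors, and $d_{v'}\le\kappa_\infty(x_0+V(v'))$ for all strict ancestors $v'$. Apply Lemma \ref{lem:trunc} and local convergence to the subtree of a child of the original root. This shows that, almost surely, all vertices are alive once $x_0$ is large enough.

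The mean of the sum of $g(x_0+V(v))$ over the living vertices of generation $r$ is $\mathsf A_\infty^rg(x_0)$. For $g(z)=w(z)^2\,\E[D^3;D\le\kappa_\infty(z)]$, Lemma \ref{lem:onesided} b) gives
\begin{equation}\label{eq:L2}
\sum_{r\ge0}\mathsf A_\infty^rg(x_0)<\infty .
\end{equation}
Indeed, in Case I the sum is at most $C\sum_j(1+j)^2e^{-\alpha j}$. In Case II it is at most $C\sum_j\E[D^3/c_\infty(j);D\le Cc_\infty(j)]\le C\E[D^2]$. As $g$ is bounded away from zero on compact subsets of $[0,\infty)$, only finitely many living vertices lie below any level. Hence $\min_{|v|=r}V(v)\to\infty$.

The sum $\mathcal W_r$ of $w^*(x_0+V(v))$ over the living vertices of generation $r$ is a martingale. The contribution of the children of a living vertex at height $z$ has second moment at most $C(\mathsf A_\infty g(z)+g(z))$. By \eqref{eq:L2}, the martingale is bounded in $L^2$. Its limit has mean $w^*(x_0)$, which is positive for large $x_0$. By Lemma \ref{lem:onesided} a), the limit \eqref{eq:W} equals $e^{\alpha x_0}\mathcal W_\infty$ when all vertices are alive. So $W$ exists and is finite almost surely. We always have $W\ge e^{\alpha x_0}\mathcal W_\infty$, whence $\PP(W>0)>0$.

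The same lemma shows that $W=\sum_{|v|=1}e^{-\alpha V(v)}W^{(v)}$, where $W^{(v)}$ is the limit for the subtree of $v$. Thus $\PP(W=0)$ is a fixed point in $[0,1)$ of the offspring generating function, and so is the extinction probability. This decomposition also transfers our conclusions to a root with $D$ children. The last claim is the weak law of large numbers for weighted sums. Here the $d_v-1$ are i.i.d.\ with mean $\lambda$ and independent of the coefficients, whose sum converges and whose maximum tends to zero.
\end{proof}

\subsection{Counting light paths: Poisson approximation}\label{sec:poisson}

The product form in Proposition \ref{prop:key} a) lets us count paths that use revealed edges any number of times. A \emph{segment} is a path of revealed edges, possibly a single vertex. A \emph{stretch} is a path of one or more unrevealed edges.

\begin{lemma}\label{lem:count}
Condition on at most $2\ell_n$ edges and their weights. Consider paths consisting of $q\ge1$ stretches with prescribed first and last half-edges, separated by $q-1$ prescribed segments. Let the $i$-th segment have weight $s_i$, and let its first vertex have degree $d^{(i)}$. Start these paths at height $x\in[0,t]$, and let $y\in[0,t]$. The expected number of them that are admissible and end at height at most $t+2u-y$ is bounded by
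$$
Cw_n(x)w_n(y)\prod_{i=1}^{q-1}\Gamma(d^{(i)},s_i),
$$
where $C$ does not depend on $q$.
\end{lemma}

\begin{proof}
By \eqref{eq:pair}, the expectation is at most twice a $q$-fold iterated integral, in which a stretch beginning at height $z$ is integrated against $\Q_z$. We integrate backwards. By the first inequality in Proposition \ref{prop:key} a), the last stretch gives $Cw_n(z)w_n(y)$. By the second, each earlier stretch reproduces the function $w_n$ and contributes a factor $\Gamma(d^{(i)},s_i)$.
\end{proof}

We treat the pairs $(o_1,o_2)$ and $(o_3,o_4)$ jointly, since this will allow us to pass to simple graphs. Let $f_1,f_2\ge0$ be continuous with support in $[-\infty,\infty]\times[-u_0,u_0]$. Fix $x_0\in\G$ with $x_0\geq0$, and take $u\ge u_0+2x_0$. Reveal the neighbourhoods of radius $r$ of the four roots, and suppose that they form a forest of four trees. The unpaired half-edges at vertices $v$ of generation $r$ are called \emph{stubs}. A stub $e$ at $v$ has height $x_e=x_0+V(v)$. Let $Z_i$ be the sum of $w(x_e)$ over the stubs of the tree of $o_i$, and let $Z=Z_1+\dots+Z_4$.

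For $i\in\{1,2\}$, a \emph{link} of type $i$ is a path from a stub $e$ of the tree of $o_{2i-1}$ to a stub $e'$ of the tree of $o_{2i}$, with no inner vertex in the forest. We start it at height $x_e$. It extends uniquely through the two trees to a path between the roots, and we give it the corresponding value
$$
f(p)=f_i\Big(\frac{\ell+2r-a_n}{b_n},\ S_\ell+x_{e'}-2x_0-\varrho_n\Big).
$$
This value vanishes outside $I_{x_{e'}}$. Let $N^*$ be the sum of $f(p)$ over all admissible links, and let
$$
\Theta_r=\frac{e^{2\alpha x_0}}{\lambda\E[D]}\sum_{i=1}^2Z_{2i-1}Z_{2i}\int(1-e^{-f_i})\,d\Lambda .
$$

\begin{lemma}\label{lem:poisson}
For every $\delta\in(0,1/2)$ there is an $x_1$ with the following property. Fix $r$ and the shape, degrees and weights of a forest whose stubs all have height at least $x_1$. Then, conditionally on this forest and uniformly in its vertex labels,
$$
\limsup_{n\to\infty}\big|\E[e^{-N^*}]-e^{-\Theta_r}\big|\le C\delta(1+Z)^2,
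$$
where $C$ does not depend on $\delta$, $r$ or the forest.
\end{lemma}

\begin{proof}
We use Proposition \ref{prop:key} d) for the functions $1-\exp(-f_i(z,s-2x_0))$. Choose $x_1$ so large that $w\le\delta$ on $[x_1,\infty)$, and that the limiting errors in parts c) and d) are at most $\delta$ for $x,y\ge x_1$. Call a link from $e$ to $e'$ \emph{good} if its itinerary is admissible, lies in $I_{x_{e'}}$ and has $\Delta\le\delta$. Let $N$ be the sum of $f(p)$ over the good links. By \eqref{eq:pair} and c), $\PP(N\ne N^*)\le C\delta Z^2+o(1)$. For $s\in[0,1]$ define
$$
\varphi(s)=\E[e^{-sN}]\quad\text{and}\quad\psi(s)=\E\sum_{p\text{ good}}(1-e^{-sf(p)}).
$$

\emph{Step 1: the mean.} By \eqref{eq:pair}, the mean measure of admissible links from $e$ to $e'$ is $(1+o(1))\Q_{x_e}$, restricted to itineraries that neither repeat a vertex nor visit the forest. Split the excluded itineraries at these visits, as in Lemma \ref{lem:count}. Their measure within $I_{x_{e'}}$ is at most
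$$
Cw_n(x_e)w_n(x_{e'})\Big(\sum_vd_v^4\,\Gamma(d_v,0)^2+\sum_{v\text{ in the forest}}d_v^2\,\Gamma(d_v,0)\Big),
$$
which tends to zero by b). Since $2r/b_n\to0$, parts c) and d) give $|\psi(1)-\Theta_r|\le C\delta Z^2+o(1)$.

\emph{Step 2: overlaps.} Fix a possible good link $p$ from $e$ to $e'$, including its weights, with inner vertices $v_k$ and heights $S_k$. Let $G$ be the weighted graph, and let $G^p$ have its conditional law given $p$. Say that a link \emph{meets} $p$ if they share a stub or an inner vertex. By Lemma \ref{lem:count} with $q\in\{1,2\}$, the expected number of good links of $G$ that meet $p$ is at most
$$
C\delta Z+CZ^2\sum_kd_{v_k}^2\Gamma(d_{v_k},0)\le C\delta(1+Z)^2 .
$$

Now let $p'\ne p$ be a good link of $G^p$ that meets $p$. Remove from $p'$ its maximal segments in common with $p$. This leaves $q\ge1$ stretches, and we sum the bound of Lemma \ref{lem:count} over all possibilities.
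\begin{itemize}
\item The first stretch may begin at a stub, which contributes at most $2Z$ in total. Otherwise $p'$ follows $p$ from $e$ up to some $v_k$, which contributes at most $\sum_kd_{v_k}w_n(S_k)\le\delta$.
\item An intermediate segment runs along $p$, in either direction, from some $v_i$ to some $v_j$. There are at most $d_{v_i}d_{v_j}$ choices for the adjacent half-edges. The total contribution is at most the double sum in $\Delta$, and hence at most $\delta$.
\item The last stretch may end at a stub, which contributes at most $2Z$. Otherwise $p'$ follows $p$ from some $v_k$ to $e'$. Both itineraries then lie in $I_{x_{e'}}$, so $p'$ reaches $v_k$ at height at most $S_k+2u$. With $y=t-S_k$, this contributes at most $\sum_kd_{v_k}w_n(t-S_k)\le\delta$.
\end{itemize}
Since $p'$ meets $p$, it is not a single stretch between two stubs. The expected number of such $p'$ is therefore at most
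$$
C\Big(\sum_{q\ge1}(2Z+\delta)^2\delta^{q-1}-4Z^2\Big)\le C\delta(1+Z)^2 .
$$

\emph{Step 3: coupling.} We argue as in the coupling approach to Poisson approximation \cite{bhj92}. Construct $G^p$ from $G$ by inserting the pairs $\{a,b\}$ of half-edges of $p$ one at a time. If $\{a,b\}$ is absent, replace the current pairs $\{a,a'\},\{b,b'\}$ by $\{a,b\},\{a',b'\}$. Give $p$ its prescribed weights, and give the other new edges fresh weights. Each step leaves the rest of the pairing uniform, so the result has the law of $G^p$.

Every edge of $G$ that uses no half-edge of $p$ is retained. Hence each good link of $G$ not meeting $p$ is also present in $G^p$. By \eqref{eq:pair}, the expected numbers of such links in the two graphs agree up to a factor $1+o(1)$, and they are bounded. So with probability $1-o(1)$ the two graphs have the same good links not meeting $p$. With Step 2 we obtain, uniformly in $p$ and $s$,
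$$
\big|\E[e^{-s(N-f(p))}\mid p]-\varphi(s)\big|\le\delta':=C\delta(1+Z)^2+o(1).
$$
Since $-\varphi'(s)=\E\sum_{p\text{ good}}f(p)e^{-sf(p)}e^{-s(N-f(p))}$, it follows that $|\varphi'+\psi'\varphi|\le\delta'\psi'$. Multiplying by $e^\psi$ and integrating over $[0,1]$ gives $|\varphi(1)-e^{-\psi(1)}|\le\delta'$. Step 1 completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:cm}, \ref{thm:main} a) and \ref{thm:explicit}}\label{sec:completion}

\begin{proof}[Proof of Theorem \ref{thm:cm}]
Let $\Psi_n^{(i)}$ be the point process for the pair $(o_{2i-1},o_{2i})$ in the configuration model. A path $p$ contributing to $\int f_i\,d\Psi_n^{(i)}$ has $L(p)+2x_0\le t$. Suppose that it has at most $\ell_n$ edges and is $x_0$-bad from neither end. Start it at height $x_0$. The heights of the reversed path are $L(p)+2x_0-S_k\le t-S_k$, and $\kappa_n$ is non-decreasing. Hence $p$ is admissible.

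Such a path leaves its first tree through a stub and enters its last tree through a stub. The part in between is a link unless it contains a segment of the forest. For a fixed forest there are finitely many possible sequences of such segments. By Lemma \ref{lem:count} and Proposition \ref{prop:key} b), with high probability none of them occurs. So Lemma \ref{lem:trunc} gives
$$
\lim_{x_0\to\infty}\ \sup_r\ \limsup_{n\to\infty}\ \PP\Big(\sum_{i=1}^2\int f_i\,d\Psi_n^{(i)}\ne N^*\Big)=0 .
$$
We apply Lemma \ref{lem:poisson} and average over the forest, using its convergence in total variation. By Lemma \ref{lem:W}, as $r\to\infty$ the lowest stub height tends to infinity and $Z_i\to\lambda e^{-\alpha x_0}W_i$ in probability. Letting $n\to\infty$, $r\to\infty$, $\delta\to0$ and $x_0\to\infty$, in this order, we obtain
\begin{equation}\label{eq:laplace}
\E\exp\Big(-\sum_{i=1}^2\int f_i\,d\Psi_n^{(i)}\Big)\to\prod_{i=1}^2\E\exp\Big(-\frac{\lambda W_1W_2}{\E[D]}\int(1-e^{-f_i})\,d\Lambda\Big).
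\end{equation}

Next, by Lemma \ref{lem:count} with $q=1$, the expected number of admissible paths from $o_1$ to $o_2$ with weight at most $\varrho_n-x_0-y$ is at most $Cw_n(x_0)w_n(y)$. Together with Lemma \ref{lem:trunc}, this shows that
\begin{equation}\label{eq:tight}
\lim_{y\to\infty}\limsup_{n\to\infty}\PP(L_{\min}\le\varrho_n-y)=0 .
\end{equation}
By \eqref{eq:tight}, the convergence \eqref{eq:laplace} extends to non-negative continuous functions with compact support in $[-\infty,\infty]\times[-\infty,\infty)$. Taking $f_2=0$ gives convergence of the Laplace functionals and proves the theorem for the configuration model.

Taking $f_2=f_1$ shows that the conditional expectation of $\exp(-\int f_1\,d\Psi_n^{(1)})$ given the weighted graph has vanishing variance. It therefore converges in probability to a constant. Under \eqref{eq:deg}, the probability that the configuration model is simple is bounded away from zero \cite{j09}. So this convergence persists conditionally on simplicity, and the conditioned graph is uniform.
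\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} a)]
Given its degrees, $G(n,\lambda/n)$ is a uniform simple graph. Its empirical degree distribution converges in probability to $\Poi(\lambda)$. By Chebyshev's inequality, its first three empirical moments converge with errors of order $n^{-1/2}$ in probability. Hence every subsequence has a further subsequence along which \eqref{eq:deg} and the conditions of Case I hold almost surely. Here $\E[D]=\lambda$, all offspring distributions in the tree are $\Poi(\lambda)$, and the normalisation does not depend on the realised degrees. Theorem \ref{thm:cm} and bounded convergence give the claim for two uniform vertices. By symmetry it holds for $1$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
If $\bar\nu>0$, Wald's identity gives $h(\infty)=\tE_0[\tau_0]/\tE_0[S_{\tau_0}]=1/\bar\nu$. If $\bar\nu=0$, the absolute means of the strict ascending and the weak descending ladder height have product $\bar\sigma^2/2$ (see \cite[Section XVIII.5]{f71}). The elementary renewal theorem then gives $h(x)\sim2x/\bar\sigma^2$. With Lemma \ref{lem:W}, this yields the formulae for $\varrho_n^*$ and $W$.

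For $\bar\nu>0$, the variable $(\tau_z-z/\bar\nu)/\sqrt{z\bar\sigma^2/\bar\nu^3}$ is asymptotically standard Gaussian as $z\to\infty$ (see \cite[Section 3.5]{g09}). The same holds given the first $k$ steps. For large $k$ and then large $z$, the events $\{\tau_z<\tau^-\}$ and $\{\tau^->k\}$ differ by a set of small probability, and $\tP_0(\tau^-=\infty)>0$. This proves a).

For $\bar\nu=0$, let $\PP^\uparrow$ be the $h$-transform of the walk started at $0$ and killed at $\tau^-$. Under $\PP^\uparrow$, the process $(S_{\lfloor ks\rfloor}/(\bar\sigma\sqrt k))_{s\ge0}$ converges as $k\to\infty$ to a three-dimensional Bessel process \cite{cc08}. Hence $\bar\sigma^2\tau_z/z^2\dto\mu$. Up to time $\tau_z$, the density of $\PP^\uparrow$ with respect to $\tP_0$ is at least $\one\{\tau_z<\tau^-\}h(z)/h(0)$. By Lemma \ref{lem:green}, the mean of this lower bound tends to one. So the laws of $\tau_z$ under $\PP^\uparrow$ and under $\tP_0(\,\cdot\mid\tau_z<\tau^-)$ have vanishing total variation distance, which gives \eqref{eq:mu}.

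For non-arithmetic $X$, the points of the limit process have distinct second coordinates and independent first coordinates with law $\mu$. As $K((-\infty,s])=e^{\alpha s}/\alpha$, the last formula follows from the continuous mapping theorem on the compact set $[-\infty,\infty]\times[-\infty,s]$ with $s=u+\frac1\alpha\log(\alpha\bar\sigma^2/2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} b)}\label{sec:converse}

In $G=G(n,\lambda/n)$, let $N_v(x)$ be the number of paths from $v$ to $n$ of weight at most $x$. For $s\in\{0,1/2\}$, with $0^0=1$, put
$$
\xi_v(x)=1-s^{N_v(x)}\quad\text{and}\quad\bar\xi^{(s)}(x)=\frac1{n-1}\sum_{v<n}\xi_v(x).
$$
For measurable $g:\R\to[0,1]$ let $\mathsf Tg(x)=1-\exp(-\lambda\int g(x-z)F(dz))$. We show that both averages are approximate fixed points of $\mathsf T$, and that this forces them to agree when \eqref{eq:malthus} fails.

\begin{lemma}\label{lem:fixed}
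For every $F$ and $s\in\{0,1/2\}$, $\ \sup_x\E|\bar\xi^{(s)}(x)-\mathsf T\bar\xi^{(s)}(x)|\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $J$ consist of one or two vertices other than $v$ and $n$. Write $\xi_v^J$ for $\xi_v$ computed after deleting $J$. Let $I$ be the number of isolated vertices other than $v$ and $n$. By symmetry,
$$
\E[\xi_v^J(x)]=\E[\xi_v(x)\mid\text{all vertices of $J$ are isolated}]=\E\Big[\xi_v(x)\binom I{|J|}\Big]\Big/\E\Big[\binom I{|J|}\Big].
$$
Since $I/n\to e^{-\lambda}$ in probability and $\xi_v^J\le\xi_v$, we obtain
\begin{equation}\label{eq:delete}
\sup_x\E|\xi_v(x)-\xi_v^J(x)|\to0 .
\end{equation}

Let $g=n^{-1}\sum_{v=3}^{n-1}\xi_v^{\{1,2\}}$. Given the weighted graph on $\{3,\dots,n\}$, the variables $\xi_1^{\{2\}}(x)$ and $\xi_2^{\{1\}}(x)$ are independent. Decomposing paths according to their first edge shows that both have conditional mean $\mathsf Tg(x)+O(1/n)$. Hence
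$$
\E\big[(\xi_1^{\{2\}}(x)-\mathsf Tg(x))(\xi_2^{\{1\}}(x)-\mathsf Tg(x))\big]=O(1/n).
$$
By \eqref{eq:delete}, we may drop the superscripts and replace $g$ by $\bar\xi^{(s)}$, with an error that is $o(1)$ uniformly in $x$. By exchangeability, the resulting expectation is $\E[(\bar\xi^{(s)}(x)-\mathsf T\bar\xi^{(s)}(x))^2]+O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} b)]
We have $\E[\bar\xi^{(0)}(x)-\bar\xi^{(1/2)}(x)]=\E[2^{-N_1(x)};N_1(x)\ge1]$. If the claim is false, this expectation stays bounded away from zero at some points $x_n$ along a subsequence. Let
$$
\zeta=\sum_{j\ge0}2^{-j-1}\,\PP(-X_1-\dots-X_j\in\cdot\,).
$$
This measure has an atom at $0$. Inequalities that hold $\zeta$-almost everywhere are preserved by convolution with $F$, and hence by $\mathsf T$.

By Lemma \ref{lem:fixed}, we can choose realisations of the weighted graphs with two properties. The difference $\bar\xi^{(0)}(x_n)-\bar\xi^{(1/2)}(x_n)$ stays bounded away from zero, and $(\bar\xi^{(s)}-\mathsf T\bar\xi^{(s)})(x_n+\cdot\,)\to0$ in $L^1(\zeta)$ for both $s$. By Helly's theorem, $\bar\xi^{(0)}(x_n+\cdot\,)$ and $\bar\xi^{(1/2)}(x_n+\cdot\,)$ converge at every point along a further subsequence. The limits $a$ and $b$ are non-decreasing and satisfy
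$$
a/2\le b\le a,\qquad b(0)<a(0),\qquad a=\mathsf Ta\ \text{ and }\ b=\mathsf Tb\quad\zeta\text{-a.e.}
$$
From now on, relations between functions hold $\zeta$-a.e. Let $c$ be the largest constant with $b\ge ca$. Then $c\in[1/2,1)$, and we derive a contradiction by improving $c$.

Suppose first that $\lambda\inf_{s\ge0}R(s)>1$. Cram\'er's theorem, which needs no moment assumption (see \cite[Section 2.2.1]{dz98}), gives $\PP(X_1+\dots+X_k\le0)^{1/k}\to\inf_{s\ge0}R(s)$. So for some $k$, the number $Y$ of vertices with $|v|=k$ and $V(v)\le0$ in the Poisson tree has mean greater than one. Since $a$ is non-decreasing,
$$
1-a(x)=1-\mathsf T^ka(x)=\E\prod_{|v|=k}\big(1-a(x-V(v))\big)\le\E\big[(1-a(x))^Y\big].
$$
Thus $a(x)=0$ or $a(x)\ge\eps$, where $\eps>0$ is the survival probability of a Galton--Watson process with offspring $Y$. From $b\geq ca$ we get
$$
b\ge\mathsf T(ca)=1-(1-a)^c\ge ca+\tfrac12c(1-c)a^2\ge\big(c+\tfrac12c(1-c)\eps\big)a,
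$$
which contradicts the choice of $c$.

Now suppose that $\lambda\inf_{s\ge0}R(s)\le1$. The function $R$ is lower semicontinuous, and it is continuous on the interval where it is finite. As \eqref{eq:malthus} fails, $\lambda R(s)>1$ for all $s\geq0$, so the infimum is not attained. This forces $X\ge0$ and $\lambda\PP(X=0)=1$. With $\chi(y)=-\log(1-y)-y=\sum_{j\ge2}y^j/j$, the equation $a=\mathsf Ta$ then reads
$$
\chi(a(x))=\lambda\int_{(0,\infty)}a(x-z)F(dz),
$$
and likewise for $b$. Hence $\chi(b)\ge c\chi(a)\ge\chi(\sqrt c\,a)$. So $b\ge\sqrt c\,a$, which is again a contradiction. This proves the displayed limit in the theorem.

Finally, a locally finite limit process that is non-empty with positive probability would have exactly $k$ points in $[-\infty,u]$ with positive probability, for some $k\geq1$ and some $u$ at which it almost surely has no point. This is incompatible with the limit just proved.
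\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{bhj92} A.~D. Barbour, L.~Holst and S.~Janson. \emph{Poisson Approximation}. Oxford University Press, 1992.

\bibitem{bd94} J.~Bertoin and R.~A. Doney. On conditioning a random walk to stay nonnegative. \emph{Ann. Probab.}, 22:2152--2167, 1994.

\bibitem{bdh24} S.~Bhamidi, R.~Durrett and X.~Huang. Critical first passage percolation on random graphs. arXiv:2412.03415, 2024.

\bibitem{bhh11} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. First passage percolation on the Erd\H{o}s--R\'enyi random graph. \emph{Combin. Probab. Comput.}, 20:683--707, 2011.

\bibitem{bhh17} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. Universality for first passage percolation on sparse random graphs. \emph{Ann. Probab.}, 45:2568--2630, 2017.

\bibitem{bk97} J.~D. Biggins and A.~E. Kyprianou. Seneta--Heyde norming in the branching random walk. \emph{Ann. Probab.}, 25:337--360, 1997.

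\bibitem{bk04} J.~D. Biggins and A.~E. Kyprianou. Measure change in multitype branching. \emph{Adv. Appl. Probab.}, 36:544--581, 2004.

\bibitem{cc08} F.~Caravenna and L.~Chaumont. Invariance principles for random walks conditioned to stay positive. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 44:170--190, 2008.

\bibitem{dss23} F.~Daly, M.~Schulte and S.~Shneer. First passage percolation on Erd\H{o}s--R\'enyi graphs with general weights. arXiv:2308.12149, 2023.

\bibitem{dz98} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, second edition, 1998.

\bibitem{f71} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}. Wiley, second edition, 1971.

\bibitem{g09} A.~Gut. \emph{Stopped Random Walks}. Springer, second edition, 2009.

\bibitem{hh80} P.~Hall and C.~C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

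\bibitem{hw65} J.~M. Hammersley and D.~J.~A. Welsh. First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory. In \emph{Bernoulli, Bayes, Laplace Anniversary Volume}, pages 61--110. Springer, 1965.

\bibitem{hof17} R.~van der Hofstad. \emph{Random Graphs and Complex Networks, Vol.~1}. Cambridge University Press, 2017.

\bibitem{hof24} R.~van der Hofstad. \emph{Random Graphs and Complex Networks, Vol.~2}. Cambridge University Press, 2024.

\bibitem{j09} S.~Janson. The probability that a random multigraph is simple. \emph{Combin. Probab. Comput.}, 18:205--225, 2009.

\bibitem{kss20} N.~Kistler, A.~Schertzer and M.~A. Schmidt. Oriented first passage percolation in the mean field limit, 2. The extremal process. \emph{Ann. Appl. Probab.}, 30:788--811, 2020.

\bibitem{kk15} I.~Kolossv\'ary and J.~Komj\'athy. First passage percolation on inhomogeneous random graphs. \emph{Adv. Appl. Probab.}, 47:589--610, 2015.

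\bibitem{mm25} H.~Ma and P.~Maillard. Minimum-weight path in a sparse Erd\H{o}s--R\'enyi graph with signed weights. arXiv:2511.22454, 2025.

\bibitem{p95} V.~V. Petrov. \emph{Limit Theorems of Probability Theory}. Oxford University Press, 1995.

\end{thebibliography}

\end{document}
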